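\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{\bf DISPERSIVE LIMITS ON THE MASS\\ OF MAGNETIC MONOPOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collider limits on the monopole mass are customarily quoted in a Drell-Yan
model. We show that unitarity and analyticity turn the production rate of
that model into a minimum distortion of the ordinary dilepton spectrum. No
expansion in the magnetic charge is made, and the monopoles need not be
trapped or detected. The 2026 CMS bound on the oblique parameter $Y$ then
gives $M>4.7$ TeV for a spin-1/2 monopole of unit Dirac charge, where the
best direct Drell-Yan limit is 2.6 TeV. In the model used by Fermilab E882,
the limits for charges $n=1,2,3,6$ rise from 263--413 GeV to 2.9, 4.8, 5.2,
and 5.5 TeV. Like the limits they improve, these are conditional on the
production model.
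\end{abstract}

\section{The Drell-Yan Model}

In rationalized units the Dirac condition is $eg=2\pi n$. A cross section for
making a pair of monopoles of mass $M$ is obtained by putting $g$ for $e$ at
the final vertex of quark-antiquark annihilation. For a quark of charge $Q$,
averaged over spin and color,
\begin{equation}
\sigma(s)={\pi Q^2\over 9s}\,F(s),\qquad F=n^2f(\beta),\qquad
\beta^2=1-{4M^2\over s}.
\label{dy}
\end{equation}
Milton, Kalbfleisch, Luo, and Gamberg \cite{mklg} take $f=\beta^3$ in their
analysis of E882. The LHC experiments use the pointlike forms \cite{baines}
\begin{equation}
f_0={\beta^3\over4},\qquad f_{1/2}={\beta(3-\beta^2)\over2},\qquad
f_1={\beta^3\over16}\left(12+{20s\over M^2}+{s^2\over M^4}\right)
\ge{27\over4}\beta^3,
\label{fs}
\end{equation}
for spins 0, 1/2, and 1 (the last with gyromagnetic ratio 2). Since
$\alpha_g=g^2/4\pi\approx34n^2$, these formulas are a model and not the first
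term of an expansion, although a resummation has been advanced in their
support \cite{resum}.

We shall work out the consequences of the model under three assumptions.
\begin{itemize}
\item[(A)] Light particles interact with the monopole sector by exchanging one
neutral gauge boson, which joins the light current at its lowest-order vertex.
The other end of the line is arbitrary. Electroweak symmetry is effectively
unbroken at the energies of interest, so we take the boson to be the
hypercharge field $B$, with Eq.~(\ref{dy}) describing its photon component.
A coupling to the photon alone is considered in Sec.~6.
\item[(B)] The exact propagator of this boson has an unsubtracted
K\"all\'en-Lehmann representation \cite{kl} with nonnegative weight.
\item[(C)] The inclusive production rate is at least as large as
\begin{equation}
F=\min\{n^2f(\beta),\,1\}\qquad\mbox{for}\quad 2M<\sqrt s<10M .
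\label{cap}
\end{equation}
\end{itemize}
The cap in Eq.~(\ref{cap}) is explained in Sec.~3. It has no effect for
$n=1$ and spin 0 or 1/2. In the other cases it can only make (C) weaker than
the rate assumed in the direct searches.

\section{The Exact Propagator}

Write the transverse part of the $B$ propagator as $d(s)/s$, so that $d=1$ for
a free field. For $s\gg m_Z^2$ the amplitude for $q\bar q\to\ell^+\ell^-$ with
given chiralities is a product of currents times
\begin{equation}
{1\over s}\left[g_2^2\,T^3_qT^3_\ell+g'^2\,y_qy_\ell\,d(s)\right],
\label{amp}
\end{equation}
where $T^3$ is weak isospin, $y$ is hypercharge, and
$e=g_2\sin\theta=g'\cos\theta$. Assumption (B) reads
\begin{equation}
d(s)=1+s\int{ds'\over s'}\,{r(s')\over s-s'},\qquad
{\rm Im}\,d(s+i0)=-\pi r(s).
\label{kl}
\end{equation}
The weight $r$ is a sum of nonnegative terms, one for each state that the
virtual boson can create. A pointlike Dirac particle with coupling $e$, for
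example, contributes $e^2f_{1/2}/12\pi^2$.

Let $r_m$ be the part of $r$ due to the monopole sector. The same squared
matrix elements, summed over the same states, give the production cross
section:
\begin{equation}
\sigma(q\bar q\to\mbox{monopole sector})
={\pi g'^2\over3s}\,{y_L^2+y_R^2\over2}\,r_m(s).
\label{sig}
\end{equation}
The normalization may be checked with photon exchange and a muon pair, for
which this formula becomes $4\pi\alpha^2Q^2/9s$. Because
$B=A\cos\theta-Z\sin\theta$, the photon component has weight
$r_m\cos^2\theta$, and contributes $\pi e^2Q^2r_m\cos^2\theta/3s$ to the cross
section. Comparison with Eq.~(\ref{dy}) gives
\begin{equation}
F(s)=3g'^2\cos^4\theta\;r_m(s).
\label{Fr}
\end{equation}
We use $\sin^2\theta=0.231$ throughout. The full cross section (\ref{sig}) is
then 0.90 times Eq.~(\ref{dy}) for $u$ quarks and 1.06 times it for $d$
quarks, so we are testing essentially the rate that the direct searches test.

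No monopole loop has been evaluated. Such a loop would depend on the Dirac
string \cite{gkm} and would receive corrections of order $\alpha_g$. Here all
of the monopole dynamics is contained in $r_m$, whose sign and size are fixed
by a cross section. Whether the true theory of magnetic charge satisfies (A)
is a separate question, which we do not settle.

\section{Unitarity}

The virtual boson also creates pairs of light particles. By (A), the amplitude
for doing so is the Born amplitude times $d(s)$. Their contribution to $\pi r$
is therefore $a|d|^2$, with
\begin{equation}
a={g'^2\over24\pi}\left(\sum_{\rm Weyl}y^2+{1\over2}\sum_{\rm scalars}y^2\right)
={g'^2\over24\pi}\left(10+{1\over4}\right)={41g'^2\over96\pi}\approx0.017 .
\end{equation}
Any further states add to $r$, and $|d|\ge|{\rm Im}\,d|=\pi r$. Hence
\begin{equation}
\pi r\ \ge\ a|d|^2+\pi r_m\ \ge\ a(\pi r)^2+\pi r_m .
\label{unit}
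\end{equation}
In particular $|d|\le1/a$ on the cut. A subtraction in Eq.~(\ref{kl}) would
make $d$ grow like $s$, which is the reason for excluding it in (B).

The quadratic inequality (\ref{unit}) has two consequences. First, it has a
solution only if $\pi r_m\le1/4a$. By Eq.~(\ref{Fr}),
\begin{equation}
F\le F_0={3g'^2\cos^4\theta\over4\pi a}={72\over41}\cos^4\theta\approx1.04 .
\label{ceil}
\end{equation}
Unitarity limits on one-photon annihilation go back to Cabibbo and Gatto
\cite{cg}, and their relevance to large $n$ was recognized in the E882
analysis \cite{e882}. The ceiling (\ref{ceil}) is so low because all the light
channels share one partial wave. It shows that the uncapped model is
impossible, \emph{whatever the value of $M$}, for spin 1/2 or $f=\beta^3$ with
$n\ge2$, for spin 0 with $n\ge3$, and for spin 1 with any $n$. The cap in
Eq.~(\ref{cap}) lies just below the ceiling.

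Second, $\pi r$ is at least the smaller root of the quadratic,
$(1-\sqrt{1-4\pi ar_m})/2a$. In terms of $F$,
\begin{equation}
3g'^2\cos^4\theta\;r(s)\ \ge\ G(F(s)),\qquad
G(F)={2F\over1+\sqrt{1-F/F_0}} .
\label{shadow}
\end{equation}
The excess of $G$ over $F$ is shadow scattering: strong absorption into
monopoles forces strong scattering among the light particles. The function $G$
is increasing and convex in $F$, with $F\le G\le2F$. It decreases with $F_0$,
so it is safe to round $F_0$ up to 1.04. Then $G(1)=1.672$.

\section{The Sum Rule}

Below the lightest new state, the new contribution to Eq.~(\ref{kl}) gives
\begin{equation}
d(s)=1-s\int{ds'\,r(s')\over s'(s'-s)}\ \le\ 1-{Ys\over m_W^2},\qquad
{Y\over m_W^2}=\int{ds'\over s'^2}\,r(s'),
\label{Y}
\end{equation}
with equality to first order in $s$. Here $Y$ is the oblique parameter of
Barbieri et al.\ \cite{bprs}, which is best measured in high-mass dilepton
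production \cite{farina}. Its spectral representation and its positivity are
known \cite{pos}.

The ordinary Standard Model continuum, $r\approx a/\pi$, belongs to the
radiative corrections and is omitted from Eq.~(\ref{Y}). Above threshold it
amounts to $0.001$ in $G$. Below threshold its interference with the new term
produces the usual running of $Y$, of relative size
$(2a/\pi)\ln(4M^2/s)$. This is about 5\% at $\sqrt s=1$ TeV, or less than 3\%
in the mass limits, and we neglect it.

Now discard from Eq.~(\ref{Y}) everything below $4M^2$, including any bound
states, and insert Eq.~(\ref{shadow}). Since $ds/s^2=d\beta^2/4M^2$ and
$g'^2/m_W^2=4\sqrt2\,G_F\tan^2\theta$, we obtain
\begin{equation}
M^2\ \ge\ {I\over48\sqrt2\,G_F\sin^2\theta\cos^2\theta\;Y},\qquad
I=\int_0^1d\beta^2\,G(F).
\label{main}
\end{equation}
This is our basic result. It follows from (A) and (B) alone, for any spin,
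charge, or form factor, with $F$ the true inclusive rate. Because $G$ is
increasing, any lower bound on that rate may be inserted. Assumption (C)
supplies one for $\beta^2<0.96$, and we now evaluate $I$ accordingly.

Consider first $F=\min\{k\beta^3,1\}$. This covers the E882 model ($k=n^2$),
spin 0 ($k=n^2/4$), and, by Eq.~(\ref{fs}), spin 1 ($k=27n^2/4$). The Taylor
series of $G$ has positive terms,
\begin{equation}
G(F)=\sum_{j\ge1}{C_{j-1}F^j\over(4F_0)^{j-1}},\qquad
C_j=1,1,2,5,14,42,132,\dots,
\end{equation}
and its first seven terms give
\begin{equation}
K=\int_0^1 2t\,G(t^3)\,dt>0.400+0.060+0.021+0.0099+0.0054+0.0033+0.0022
>{1\over2}.
\end{equation}
For $k\ge1$ the integral over $0<\beta<1$ is $Kk^{-2/3}+G(1)(1-k^{-2/3})$. The
part with $\beta^2>0.96$ is at most $0.04\,G(1)$. Thus
\begin{equation}
I>1.605-1.173\,k^{-2/3},\qquad k\ge1 .
\label{Ik}
\end{equation}
In the remaining case, $k=1/4$, the inequality $G\ge F$ gives $I>0.090$.

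For spin 1/2 we have $f_{1/2}\ge\beta$, so $F=1$ when $\beta\ge1/n^2$, and
\begin{equation}
I\ge1.672\,(0.96-n^{-4}),\qquad n\ge2 .
\label{Ihalf}
\end{equation}
For $n=1$ we divide the range into four intervals. By convexity, the mean of
$G$ on each is at least $G(\bar F)$, where the mean $\bar F$ follows from
$\int f_{1/2}\,d\beta^2=\beta^3-\beta^5/5$:
\begin{center}
\begin{tabular}{c|cccc}
range of $\beta^2$&0--0.16&0.16--0.36&0.36--0.64&0.64--0.96\\ \hline
$\bar F$&0.3872&0.6925&0.8786&0.9798\\
$G(\bar F)$&0.432&0.877&1.260&1.579
\end{tabular}
\end{center}
Multiplying by the widths and adding, we find
\begin{equation}
I>1.10,\qquad n=1 .
\label{Ione}
\end{equation}

\section{Previous Limits on Monopole Masses}

The E882 search for trapped monopoles gave $M>263$, 282, 284, and 413 GeV for
$n=1$, 2, 3, and 6 at 90\% CL \cite{mklg}; its final analysis is
Ref.~\cite{e882}. The strongest direct Drell-Yan limits now come from ATLAS
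\cite{atlas} and MoEDAL \cite{moedal}. They are listed in Table~\ref{t1}, and
none exceeds 2.6 TeV. With photon fusion as the production model, ATLAS
reaches 3.6 TeV for spin 1/2 and $n=1$, and MoEDAL reaches 4.2 TeV in its most
favorable case. Searches based on the Schwinger mechanism need neither model,
but extend only to about 0.1 TeV \cite{schw}.

The closest antecedents of our method are the vacuum polarization limits of
Graf, Sch\"afer, and Greiner \cite{graf}, from the muon magnetic moment, and of
De R\'ujula \cite{der}, from electroweak data at the $Z$. Both use the one-loop
formula with $\alpha$ replaced by $\alpha_g$, a step criticized in
Refs.~\cite{mklg,gkm}. Dilepton spectra have also been used to constrain loops
of weakly coupled particles \cite{gln}. What is new here is the use of the
production rate itself as the input, together with the unitarity relation
(\ref{shadow}).

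The largest numbers quoted for pointlike monopoles come from light-by-light
scattering. Following Ginzburg and Schiller \cite{gs}, Mitsou and Musumeci
\cite{mm} obtain $M/n>2.86$, 4.05, and 7.33 TeV for spins 0, 1/2, and 1 from
CMS-TOTEM data. They regard these as reliable only above 10 TeV, and so claim
no exclusion for $n=1$.

There is a further difficulty at every $n$. The box diagram is a dispersion
integral over the lowest-order cross section for $\gamma\gamma\to m\bar m$.
Near threshold, two photons of equal helicity produce a spin-1/2 pair in the
$J=0$ wave with cross section $8\pi\alpha_g^2\beta/s$ \cite{bw}, whereas
unitarity allows $8\pi/s$. The excess is a factor of about $10^3n^4\beta$, and
the other spins fare similarly. The direct photon fusion limits use the same
cross section. If we also ignored unitarity, putting $G=F=n^2f_{1/2}$ for all
$\beta$, Eq.~(\ref{main}) and the data below would give $M>4.0\,n$ TeV. We
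quote instead the limits that follow from a rate obeying Eq.~(\ref{ceil}).

\section{Limits from the CMS Dilepton Spectrum}

CMS \cite{cms} has fitted the shapes of the dielectron and dimuon spectra in
207 fb$^{-1}$ of data at 13 and 13.6 TeV. The amplitude used is
Eq.~(\ref{amp}) with $d=1-Ys/m_W^2$. With the corresponding $SU(2)$ parameter
$W$ set to zero, as (A) requires, the result is
\begin{equation}
-3.9\times10^{-4}<Y<3.5\times10^{-4}\qquad(95\%\ {\rm CL}).
\label{cms}
\end{equation}
With $G_F=11.664$ TeV$^{-2}$, Eq.~(\ref{main}) becomes
\begin{equation}
M>4.51\sqrt I\ {\rm TeV}.
\label{num}
\end{equation}

We have made no new fit, so the confidence level is inherited from a contact
approximation. CMS states that approximation for new scales well above 6 TeV.
At most of our limits the threshold $2M$ lies between 8.6 and 11.5 TeV; for the
two entries at 2.9 TeV it is marginal. A fit with the full function (\ref{Y})
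would be needed to make the confidence level exact.

Three observations bear on this approximation.
\begin{itemize}
\item The exact shift in Eq.~(\ref{Y}) exceeds the contact term. The
approximation therefore understates the signal wherever interference dominates.
\item A mass far below a quoted limit $M_{\min}$ does not escape. By
Eqs.~(\ref{Y}) and (\ref{main}), $d$ then vanishes at some
$\sqrt s\le4.3\,(M/M_{\min})$ TeV. At that point Eq.~(\ref{amp}) gives only
0.49 of the Standard Model rate for the dominant $u\bar u$ channel.
\item Bound states outside the measured range cannot cancel the effect, since
in a spectral gap $d'(s)=-\int ds'\,r(s')/(s'-s)^2$ and every state steepens
the fall. We do assume that no bound state lies inside that range, where it
would contribute to the spectrum directly.
\end{itemize}

We must also ask how much depends on our choices. Table~\ref{t2} varies them
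one at a time for spin 1/2 and $n=1$. The two shorter energy ranges use
$I\ge0.597+1.448(\beta_{\max}^2-0.64)$, which follows from the first three
intervals in Sec.~4 and from $f_{1/2}\ge0.944$ beyond them. The weaker values
of $Y$ come from the Bayesian analyses of Ref.~\cite{cms}. The first is their
``$Y$-universal'' bound $g'm_W/\sqrt Y>1.2$ TeV, and the second is the extreme
of their two-parameter region with $W,Y\ge0$. Each variation leaves the limit
above 2.6 TeV, although combinations of them need not.

\begin{table}[ht]
\centering
\caption{The limit for spin 1/2 and $n=1$ under single changes of the input.}
\label{t2}
\begin{tabular}{lcc}
Change&$I$ at least&Mass limit (TeV)\\ \hline
None&1.10&4.7\\
Shadow scattering dropped, $G\to F$&0.760&3.9\\
Model assumed only for $\sqrt s<4M$&0.756&3.9\\
Model assumed only for $\sqrt s<13$ TeV&0.674&3.6\\
Production rate halved&0.430&2.9\\
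$Y<5.8\times10^{-4}$&1.10&3.6\\
$Y<7.6\times10^{-4}$&1.10&3.2
\end{tabular}
\end{table}

The direct searches couple the monopole to the photon alone. The argument then
goes through with $a=8\alpha/3$ from the charged fermions and $F_0=9/8$, which
lowers $G$ by at most 11\%. The contact term is now proportional to
$Q_qQ_\ell$ in place of $y_qy_\ell/\cos^4\theta$. Summed over chiralities, its
interference with Eq.~(\ref{amp}) is again destructive. In units of $e^4$ the
coefficient is 1.81 in place of 1.45 for $u$ quarks, and 0.47 in place of 0.23
for $d$ quarks. To first order, that version of the model depletes the
spectrum even more than the one we have used.

The final limits follow from Eq.~(\ref{num}) and
Eqs.~(\ref{Ik})--(\ref{Ione}), and are shown in Table~\ref{t1}.

\begin{table}[ht]
\centering
\caption{Lower limits on the monopole mass in TeV in the Drell-Yan model. Our
values are rounded down, and use the capped rate (\ref{cap}). The LHC entries
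(95\% CL) are from ATLAS for spins 0 and 1/2 with $n\le2$, and otherwise from
MoEDAL. The E882 entries are at 90\% CL.}
\label{t1}
\begin{tabular}{llccccc}
Model&&$n=1$&$n=2$&$n=3$&$n=6$&$n=10$\\ \hline
$f=\beta^3$&This work&2.9&4.8&5.2&5.5&5.6\\
&E882&0.263&0.282&0.284&0.413&--\\ \hline
Spin 1/2&This work&4.7&5.5&5.6&5.7&5.7\\
&LHC direct&2.6&2.5&2.37&2.20&1.04\\ \hline
Spin 0&This work&1.3&2.9&4.3&5.2&5.4\\
&LHC direct&2.1&2.1&1.73&1.51&0.79\\ \hline
Spin 1&This work&5.0&5.4&5.5&5.6&5.6\\
&LHC direct&2.18&2.41&2.51&2.37&1.55
\end{tabular}
\end{table}

Every direct Drell-Yan limit in the table is improved, except that for spin 0
with $n=1$. The first row also exceeds the LHC spin-1/2 limits, which assume a
larger rate. For spin 1/2 and $n=1$ the limit of 4.7 TeV exceeds the photon
fusion and light-by-light values as well. In the other cases the nominal
light-by-light numbers are larger, but they rest on the nonunitary amplitude
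described in Sec.~5. Our limits do not weaken as $n$ grows, so they extend to
$n>10$, beyond the reach of the direct LHC Drell-Yan searches. They do not
depend on energy loss, on binding to nuclei, or on the pair surviving
annihilation.

They do depend on the mechanism (A), whereas a direct search needs only a rate
and its kinematics. They also fall roughly as the square root of the rate, so
the direct searches remain stronger if production is much suppressed. For
extended monopoles the suppression is expected to be exponential \cite{dn}, and
then neither kind of Drell-Yan limit applies.

\end{document}
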